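# From Clarkson's Inequality to the Hausdorff–Young Inequality with Constant One

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Banach spaces in which the Hausdorff–Young inequality holds with constant one, for some exponent $p>1$, are determined. On the integers they are the spaces with modulus of smoothness of power type, and on the circle those with modulus of convexity of power type. Together, these two conditions are equivalent to the inequality on all locally compact abelian groups. Hence a space can be renormed to have this property if and only if it is superreflexive. The extremal functions are found. On the real line, the best constant of an $r$-smooth, $s$-convex space is at most $A_p^{\gamma-o(1)}$ as $p\to1$, where $A_p$ is the Babenko–Beckner constant and $\gamma=\min\{1,2(1-1/r+1/s)\}$. This power is shown to be optimal when $r$ and $s$ are conjugate.

*2020 Mathematics Subject Classification:* 46B20; 43A25; 42A38

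## 1 Introduction

The geometry of a Banach space is reflected in the inequalities of harmonic analysis that survive for functions with values in it. An inequality with an unspecified constant expresses an isomorphic property of the space. The same inequality with its scalar constant is a condition on the norm itself.

For the Hausdorff–Young inequality, whose vector-valued study began with Peetre [18], the isomorphic question was settled by Bourgain [5, 6]. The inequality holds for some $p>1$, with some constant, exactly when the space is $B$-convex. Accounts of this theory are given in [9, 12].

In the scalar case, the best constant is one on every locally compact abelian group with a compact open subgroup. On $\mathbb R^d$ it is $A_p^d$ [3, 4], where
$$A_p=\big(p^{1/p}/q^{1/q}\big)^{1/2},\qquad 1/p+1/q=1.$$
Sharp constants have lately been obtained for the Weyl transform [20] and for solvable and semisimple Lie groups [21].

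For Banach spaces, the usual way of reaching the constant one is complex interpolation with a Hilbert space [17, 18]. On the group with two elements, the inequality with this constant is Clarkson's inequality
$$\Big(\frac{\|y+z\|^q+\|y-z\|^q}{2}\Big)^{1/q}\le\big(\|y\|^p+\|z\|^p\big)^{1/p}.\tag{1.1}$$
It forces the norm to be uniformly convex and uniformly smooth [17]. The dependence of the constants on the group was examined by Andersson [1].

This leaves the converse problem of deciding which norms have the constant one. To our knowledge it has not been solved, and the object of this paper is to solve it. We show that (1.1) alone implies the Hausdorff–Young inequality with constant one on every locally compact abelian group, for an exponent closer to 1. No relation with a Hilbert space is assumed. The same argument shows how much of the Babenko–Beckner improvement is retained on the line.

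## 2 Definition of the Fourier type constants and their relation with smoothness and convexity

Let $X\neq\{0\}$ be a complex Banach space and $G$ a locally compact abelian group. The Haar measures $m$ on $G$ and $\hat m$ on $\hat G$ are normalized so that Plancherel's formula holds. For $1<p\le2$ and $q=p/(p-1)$, we denote by $\varphi_p(G,X)$ the norm of the map
$$f\mapsto\hat f(\chi)=\int_G\overline{\chi(x)}f(x)\,dm(x)$$
from $L^p(G;X)$ to $L^q(\hat G;X)$. It does not depend on the choice of $m$, and it is at least the scalar constant.

Equivalently, $\varphi_p(G,X)$ is the supremum of the modulus of
$$\Lambda(f,g)=\iint\overline{\chi(x)}\,\langle f(x),g(\chi)\rangle\,dm(x)\,d\hat m(\chi)$$
over simple functions $f\colon G\to X$ and $g\colon\hat G\to X^*$ with $\|f\|_p=\|g\|_p=1$. Here the pairing is bilinear. Since $X$ and $X^*$ norm each other,
$$\varphi_p(G,X)=\varphi_p(\hat G,X^*).\tag{2.1}$$

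The space $X$ is called *$r$-smooth*, $1<r\le2$, if for some $K$
$$\tfrac12\big(\|y_0+y\|+\|y_0-y\|\big)\le1+K\|y\|^r\qquad\text{whenever }\|y_0\|=1.\tag{2.2}$$
It is called *$s$-convex*, $2\le s<\infty$, if for some $c>0$
$$1-\tfrac12\|y+z\|\ge c\|y-z\|^s\qquad\text{whenever }\|y\|,\|z\|\le1.\tag{2.3}$$
One then says that the modulus of smoothness, or of convexity, is of power type. Recall that $X$ is $s$-convex if and only if $X^*$ is $s/(s-1)$-smooth [16]. We also allow the values $r=1$ and $s=\infty$, which impose no condition.

Suppose that $\varphi_p(\mathbb Z,X)=1$. A function supported on $\{0,1\}$ gives, for $\|y_0\|=1$,
$$\frac1{2\pi}\int_0^{2\pi}\|y_0+e^{i\theta}y\|\,d\theta\le1+\|y\|^p.$$
The means of $e^{i\theta}$ over the right and left half-circles are $\pm2/\pi$. Jensen's inequality therefore yields (2.2) with $r=p$. In view of (2.1), we have the necessary conditions
$$\varphi_p(\mathbb Z,X)=1\ \Longrightarrow\ X\text{ is $p$-smooth},\qquad\varphi_p(\mathbb T,X)=1\ \Longrightarrow\ X\text{ is $q$-convex}.\tag{2.4}$$

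From here to the end of Section 5, we assume that $X$ is $r$-smooth with $r>1$ and $s$-convex with $2\le s\le\infty$. We put
$$\beta=\min\Big\{\frac12,\ 1-\frac1r+\frac1s\Big\}>0.$$

Let us show that these assumptions restrict the phase that can arise between two vectors and two almost norming functionals. Take unit vectors $U_1,U_2\in X$, unit functionals $V_1,V_2\in X^*$ and a number $\omega$ of modulus one. Set
$$w_{ij}=\langle U_i,V_j\rangle\quad\text{for }(i,j)\ne(2,2),\qquad w_{22}=\bar\omega\langle U_2,V_2\rangle,\qquad D=\sum_{i,j}(1-\operatorname{Re}w_{ij}).$$
Then $0\le D\le8$ and $|w_{ij}-1|\le\sqrt{2D}$.

Testing $U_1+U_2$ against $V_1$ in (2.3) gives $\|U_1-U_2\|\le CD^{1/s}$. For $s=\infty$ this is just the bound 2. Next, for $\|y\|=\tau$, condition (2.2) gives
$$\operatorname{Re}\langle y,V_1-V_2\rangle=\operatorname{Re}\big(\langle U_1+y,V_1\rangle+\langle U_1-y,V_2\rangle-w_{11}-w_{12}\big)\le2K\tau^r+D.$$
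Choosing $\tau=D^{1/r}$, or letting $\tau\to0$ if $D=0$, we get $\|V_1-V_2\|\le(2K+1)D^{1-1/r}$. Finally,
$$\langle U_1-U_2,V_1-V_2\rangle=w_{11}-w_{12}-w_{21}+\omega w_{22},$$
and the right side differs from $\omega-1$ by at most $4\sqrt{2D}$. We thus obtain
$$|\omega-1|\le CD^{\beta},\tag{2.5}$$
with $C$ depending only on $X$.

## 3 The Fourier pairing as a value of an analytic function

In Sections 3–5, $G$ is one of the groups $\mathbb Z$, $\mathbb R$, or $\mathbb Z_\ell$ with $\ell$ prime. The discrete groups carry the counting measure, so that their duals have total mass one. All constants and thresholds will be independent of $G$, and in particular of $\ell$.

A uniformly smooth space is $B$-convex. We use Bourgain's theorem in the following form ([5]; see also [12, Chapter 13]): *if $X$ is $B$-convex, there is $p_0\in(1,2]$ with $\varphi_{p_0}(\mathbb Z,X)<\infty$.*

The passage to the other groups is standard. For a continuous compactly supported $f$ on $\mathbb R$, apply the inequality on $\mathbb Z$ to the sequence $hf(hn)$ and let $h\to0$. Fatou's lemma gives $\varphi_p(\mathbb R,X)\le\varphi_p(\mathbb Z,X)$.

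For $f$ on $\mathbb Z_\ell$, repeat $f$ periodically on $\{0,\dots,N\ell-1\}$. The resulting sequence has norm $N^{1/p}\|f\|_p$, and its transform is $P(\xi)D_N(\ell\xi)$, where
$$P(\xi)=\sum_{n=0}^{\ell-1}f(n)e^{-2\pi in\xi},\qquad D_N(\xi)=\sum_{j=0}^{N-1}e^{-2\pi ij\xi}.$$
Since $|D_N(\xi)|\ge2N/\pi$ for $|\xi|\le1/(2N)$, we have $\|D_N\|_q\ge(2/\pi)N^{1/p}$. The probability measures $|D_N(\ell\xi)|^q\,d\xi/\|D_N\|_q^q$ converge weakly to the uniform measure on the points $j/\ell$. Hence $\varphi_p(\mathbb Z_\ell,X)\le(\pi/2)\varphi_p(\mathbb Z,X)$.

Define $\sigma_0\in(0,1/2]$ and $\kappa>0$ by
$$\sigma_0=1-1/p_0,\qquad e^{\kappa\sigma_0}=(\pi/2)\,\varphi_{p_0}(\mathbb Z,X).$$
Let $p\le p_0$, and let $f$, $g$ be simple functions with $\|f\|_p=\|g\|_p=1$. Write
$$f=\mu^{1/p}u,\qquad g=\nu^{1/p}v,$$
where $\mu$, $\nu$ are probability densities and $u$, $v$ take values in the unit spheres. The letters $\mu$, $\nu$ will also stand for the corresponding measures. The function
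$$\Phi(\zeta)=\Lambda\big(\mu^{1-\zeta}u,\ \nu^{1-\zeta}v\big)\tag{3.1}$$
is entire and bounded on vertical strips, and $\Phi(1/q)=\Lambda(f,g)$.

On the line $\operatorname{Re}\zeta=\sigma$, both arguments in (3.1) have norm one in $L^{1/(1-\sigma)}$. So $|\Phi|\le1$ for $\sigma=0$ and $|\Phi|\le e^{\kappa\sigma_0}$ for $\sigma=\sigma_0$. By the three lines theorem,
$$|\Phi(\zeta)|\le e^{\kappa\operatorname{Re}\zeta}\quad(0\le\operatorname{Re}\zeta\le\sigma_0),\qquad\varphi_p(G,X)\le e^{\kappa/q}\quad(1<p\le p_0).\tag{3.2}$$

Our task is to remove the factor $e^{\kappa/q}$. This is done in two different ways, according to whether or not almost all the mass sits at one point.

Note that dichotomies of this kind are familiar for scalar functions from the work of Fournier [8] and of Charalambides and Christ [7].

## 4 Functions with a dominant atom

Let $G$ be $\mathbb Z$ or $\mathbb Z_\ell$. Fix $\eta_0\in(0,1/8]$ so small that
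$$K(2\eta_0)^{r-1}\le\tfrac14,\qquad\eta\big(\log(e/\eta)+2\kappa\big)<\tfrac1{28}\quad\text{for }0<\eta\le\eta_0.\tag{4.1}$$
Put $\delta_0=\eta_0^2/2$.

Suppose that $f$ is finitely supported and that one point carries a fraction at least $1-\delta_0$ of $\sum_x\|f(x)\|^p$. After a translation and a rescaling,
$$f=y_0\mathbf 1_{\{0\}}+h,\qquad\|y_0\|=1,\qquad h(0)=0,\qquad\eta:=\|h\|_p\le\eta_0.$$
We may assume that $\eta>0$ and $q\ge\max\{64,2\kappa,1/\sigma_0\}$.

Let $\mathbb E$ denote the mean over $\hat G$. Then $\mathbb E\hat h=0$. By (3.2),
$$\|\hat h\|_q\le a:=e^{\kappa/q}\eta,\qquad\eta\le a\le\eta(1+2\kappa/q)\le2\eta.$$
Consider the real function $W=\|y_0+\hat h\|-1$. Jensen's inequality gives $\mathbb E\|y_0-\hat h\|\ge1$. Together with the triangle inequality and (2.2), this yields
$$\|W\|_q\le a,\qquad\mathbb EW\le2Ka^r.\tag{4.2}$$

Assume first that $\eta\ge e^{-q/500}$. Put $V=\max(W,0)/a$. From (4.1) and (4.2),
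$$\mathbb EV^q\le1,\qquad\mathbb EV=\frac{\mathbb E|W|+\mathbb EW}{2a}\le\frac34.$$
Hence the set $\{V\le7/8\}$ has measure $\pi_0\ge1/7$. Outside this set we use the convexity inequality $(1+aV)^q\le(1+a)^{q-1}(1+aV^q)$. We get
$$\frac{\|\hat f\|_q^q}{(1+a)^q}\le\frac{\mathbb E(1+aV)^q}{(1+a)^q}\le1-\pi_0\left[\frac1{1+a}-\Big(\frac{1+7a/8}{1+a}\Big)^q\right].$$
Let $b=\min\{1,qa/16\}$. Since $a\le1/4$ and $q\ge64$, we have $a\le b/4$. The bracket is therefore at least
$$1-a-e^{-qa/16}\ge b/2-a\ge b/4.$$
It follows that
$$\log\|\hat f\|_q\le\log(1+a)-\frac b{28q}\le\log(1+\eta)+\frac{2\kappa\eta}q-\frac b{28q}.\tag{4.3}$$

We now compare $\log(1+\eta)$ with $\log\|f\|_p$. For $1/p\le\theta\le1$, the derivative of $\theta\log(1+\eta^{1/\theta})$ is the entropy of the probability vector proportional to $(1,\eta^{1/\theta})$. This entropy is at most $\eta\log(e/\eta)$. Integration gives
$$\log(1+\eta)\le\log\|f\|_p+\frac{\eta\log(e/\eta)}q.$$
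Combining this with (4.3), we find
$$q\log\frac{\|\hat f\|_q}{\|f\|_p}\le\eta\big(\log(e/\eta)+2\kappa\big)-\min\Big\{\frac1{28},\frac{q\eta}{448}\Big\}.$$
By (4.1), the right side is negative as soon as $1+q/500+2\kappa<q/448$.

When $\eta<e^{-q/500}$, we have $a\le1/q$ for large $q$. Taylor's formula and Hölder's inequality give
$$\mathbb E(1+W)^q\le1+q\,\mathbb EW+\tfrac12q^2a^2(1+a)^{q-2}.$$
So, by (4.2),
$$\log\|\hat f\|_q\le2Ka^r+2qa^2\le8(K+q)\eta^r.$$
On the other side, $\log\|f\|_p\ge\eta^p/4$. For large $q$ we have $r-p\ge(r-1)/2$ and
$$32(K+q)\eta^{r-p}\le32(K+q)e^{-q(r-1)/1000}<1.$$

We thus arrive at the following statement.

**(A)** *There is $\delta_0>0$ with the following property for all sufficiently large $q$. If $f$ is finitely supported on $\mathbb Z$ or $\mathbb Z_\ell$, $\|f\|_p=1$, and $\mu$ has an atom of mass at least $1-\delta_0$, then $\|\hat f\|_q\le1$.*

## 5 Functions without a dominant atom

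Fix any $\delta_0\in(0,1/2)$ and any $\beta'\in(0,\beta)$. Choose $\tau>0$, and then $\delta\in(0,\delta_0)$, so small that
$$e^{-\tau\beta/\beta'}+2\sqrt\delta<1-\tau.\tag{5.1}$$
Let $f$, $g$ be as in Section 3, and assume that neither $\mu$ nor $\nu$ has an atom of mass at least $1-\delta_0$. Suppose that
$$|\Lambda(f,g)|\ge q^{-\beta'/q}.\tag{5.2}$$
We shall reach a contradiction for large $q$. The terms $o(1)$ below refer to $q\to\infty$ and are uniform in $G$, $f$ and $g$.

After multiplying $f$ by a phase, we may take $\Lambda(f,g)$ to be positive. By (3.2), the harmonic function
$$H(\zeta)=1-\operatorname{Re}\big(e^{-\kappa\zeta}\Phi(\zeta)\big)$$
is bounded and nonnegative on the strip $0\le\operatorname{Re}\zeta\le\sigma_0$. By (5.2),
$$H(1/q)\le M/q,\qquad M:=\beta'\log q+\kappa.$$
We transport this information to the left edge of the strip, and also further into its interior.

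The minimum principle gives $H(\zeta)\ge(1-\operatorname{Re}\zeta/\sigma_0)\inf_{t\in\mathbb R}H(it)$. So for large $q$ there is a real $t$ such that
$$H(it)\le\varepsilon:=3M/q.\tag{5.3}$$
Put $\sigma_1=\tau/M$. For large $q$ we have $1/q<\sigma_1<\sigma_0/2$. Harnack's inequality in the disc with diameter $[0,\sigma_0]$ gives
$$H(\sigma_1)\le\frac{\sigma_1}{\sigma_0-\sigma_1}\cdot\frac{\sigma_0-1/q}{1/q}\,H(1/q)\le\tau+o(1).\tag{5.4}$$

We first use (5.3). With $\tilde u=\mu^{-it}u$ and $\tilde v=\nu^{-it}v$, it says that the nonnegative function
$$d(x,\chi)=1-\operatorname{Re}\big(\overline{\chi(x)}\langle\tilde u(x),\tilde v(\chi)\rangle\big)$$
has mean at most $\varepsilon$ under $\mu\times\nu$. For points $x_1,x_2$ and characters $\chi_1,\chi_2$ at which the densities are positive, take
$$U_i=\overline{\chi_1(x_i)}\,\tilde u(x_i),\qquad V_j=\chi_1(x_1)\overline{\chi_j(x_1)}\,\tilde v(\chi_j),\qquad\omega=(\chi_2\bar\chi_1)(x_2-x_1).$$
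The numbers $w_{ij}$ of Section 2 are then $\overline{\chi_j(x_i)}\langle\tilde u(x_i),\tilde v(\chi_j)\rangle$. Hence (2.5) becomes
$$\big|(\chi_2\bar\chi_1)(x_2-x_1)-1\big|\le C\Big(\sum_{i,j}d(x_i,\chi_j)\Big)^{\beta}.\tag{5.5}$$
The left side of this inequality no longer involves the Banach space.

It is convenient to flatten $\mu$. Choose $\lambda>0$ with $\int\min(\mu,\lambda)\,dm=\delta$, and put
$$\rho=\min(\mu,\lambda)/\delta,\qquad A=\{\mu\ge\lambda\}.$$
Then $\rho$ is a probability density, and
$$\rho\le\mu/\delta,\qquad\int|\hat\rho|^2\,d\hat m=\int\rho^2\,dm\le\lambda/\delta,\qquad\mu(A^c)\le\delta,\qquad m(A)\le1/\lambda.\tag{5.6}$$
The ratio $\rho/\mu$ is smallest where $\mu$ is largest, so that $\max\rho\le\max\mu$.

For $\psi\in\hat G$, define $\Delta(\psi)\ge0$ by
$$\Delta(\psi)^2=1-|\hat\rho(\psi)|^2=\frac12\iint|\psi(x_2-x_1)-1|^2\,d\rho(x_1)\,d\rho(x_2).$$
The second expression shows that $\Delta(\psi\psi')\le\Delta(\psi)+\Delta(\psi')$.

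Square (5.5) and integrate it against $\rho\times\rho\times\nu\times\nu$. Since $2\beta\le1$, Jensen's inequality gives
$$\iint\Delta(\chi_2\bar\chi_1)^2\,d\nu(\chi_1)\,d\nu(\chi_2)\le\varepsilon_1:=C^2(4\varepsilon/\delta)^{2\beta}.$$
Fix $\chi_1$ for which the integral over $\chi_2$ is at most $\varepsilon_1$, and set
$$S=\{\psi:\Delta(\psi)^2\le\varepsilon_1/\delta\},\qquad B=\chi_1S,\qquad k=\big\lfloor\delta/\sqrt{\varepsilon_1}\big\rfloor=q^{\beta-o(1)}.$$
For large $q$ the set $S$ is compact, and Markov's inequality gives $\nu(B^c)\le\delta$. In particular $S$ has more than one point, because $\nu$ has no atom of mass $1-\delta$ or more. On the $k$-fold product set $S^k$ we have $\Delta^2\le\delta$, that is,
$$|\hat\rho|^2\ge1-\delta\quad\text{on }S^k.\tag{5.7}$$

We now use the growth of product sets, in the manner of Halász [10]. For nonempty compact sets $E$, $F$ in $\mathbb R$ or $\mathbb T$, one has $\hat m(EF)\ge\min\{\hat m(\hat G),\hat m(E)+\hat m(F)\}$. These are the inequalities of Brunn–Minkowski and of Raikov; see [14]. In a group of prime order $\ell$, the Cauchy–Davenport inequality reads $|EF|\ge\min\{\ell,|E|+|F|-1\}$. As $S$ has at least two points, in all three cases
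$$\hat m(S^k)\ge\min\big\{\hat m(\hat G),\ \tfrac12k\,\hat m(S)\big\}.$$

By (5.6) and (5.7), $\hat m(S^k)\le2\lambda/\delta<\infty$. If $\hat m(S^k)=\hat m(\hat G)$, then $G$ is discrete and
$$\max\mu\ge\max\rho\ge\sum_x\rho(x)^2\ge1-\delta,$$
which has been excluded. Hence $\hat m(B)=\hat m(S)\le4\lambda/(\delta k)$, and
$$m(A)\,\hat m(B)\le\frac4{\delta k}=q^{-\beta+o(1)}.\tag{5.8}$$

It remains to confront (5.8) with (5.4). Put $f_1=\mu^{1-\sigma_1}u$ and $g_1=\nu^{1-\sigma_1}v$, and split
$$\Phi(\sigma_1)=\Lambda(\mathbf 1_Af_1,\mathbf 1_Bg_1)+\Lambda(\mathbf 1_{A^c}f_1,g_1)+\Lambda(\mathbf 1_Af_1,\mathbf 1_{B^c}g_1).$$
By Hölder's inequality, the first term has modulus at most
$$\|\mathbf 1_Af_1\|_1\|\mathbf 1_Bg_1\|_1\le\big(m(A)\hat m(B)\big)^{\sigma_1}\le e^{-\tau\beta/\beta'}+o(1).$$
By (3.2), applied with the exponent $1/(1-\sigma_1)$, each of the other two has modulus at most $e^{\kappa\sigma_1}\delta^{1-\sigma_1}\le e^{\kappa\sigma_1}\sqrt\delta$. Therefore (5.4) gives
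$$1-\tau-o(1)\le e^{-\kappa\sigma_1}|\Phi(\sigma_1)|\le e^{-\tau\beta/\beta'}+2\sqrt\delta+o(1).$$
This contradicts (5.1) for large $q$. We have thus proved:

**(B)** *Let $0<\delta_0<1/2$ and $0<\beta'<\beta$. For all sufficiently large $q$, uniformly over the groups $\mathbb Z$, $\mathbb R$ and $\mathbb Z_\ell$ with $\ell$ prime, one has $|\Lambda(f,g)|<q^{-\beta'/q}$ whenever neither $\mu$ nor $\nu$ has an atom of mass at least $1-\delta_0$.*

## 6 Group extensions and the inequality with constant one

Let $X$ be $r$-smooth with $r>1$. On $G=\mathbb Z$ the measure $\nu$ has no atoms, so (A) and (B) cover all pairs $f$, $g$. On $G=\mathbb R$ statement (B) alone covers them. Hence, for all $p$ close to 1,
$$\varphi_p(\mathbb Z,X)=1,\qquad\varphi_p(\mathbb R,X)<1.$$

Suppose in addition that $X$ is $s$-convex with $s<\infty$. Then $X^*$ has modulus of smoothness of power type, and we choose $\delta_0$ so that (A) holds for both $X$ and $X^*$. On $\mathbb Z_\ell$ there are three cases:

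- If $\mu$ has an atom of mass at least $1-\delta_0$, we apply (A) to $f$.
- If $\nu$ has such an atom, we apply (A) to $g$ on $\hat G\cong\mathbb Z_\ell$, after rescaling the Haar measures.
- Otherwise we apply (B).

So there is $p_1>1$, independent of $\ell$, such that for $1<p\le p_1$
$$\varphi_p(\mathbb Z,Y)=\varphi_p(\mathbb Z_\ell,Y)=1,\qquad\varphi_p(\mathbb R,Y)<1,\qquad Y=X\text{ or }X^*.\tag{6.1}$$

To pass to other groups we use the familiar factorization of the Fourier transform through a closed subgroup $N\subset G$ (cf. [1, 15]). For a continuous compactly supported $f$, put
$$F(x,\chi)=\int_N\overline{\chi(x+n)}f(x+n)\,dn.$$
This is a function of $x\in G/N$, and its norm depends on $\chi$ only through $\chi|_N\in\hat N$. For $\psi\in N^\perp$, the vector $\hat f(\chi\psi)$ is the transform of $F(\cdot,\chi)$ on $G/N$, evaluated at $\psi$. With compatible Haar measures, Minkowski's inequality gives
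$$\|\hat f\|_q\le\varphi_p(G/N,X)\,\|F\|_{L^q(\hat N;L^p(G/N))}\le\varphi_p(G/N,X)\,\|F\|_{L^p(G/N;L^q(\hat N))}.$$
Applying the Hausdorff–Young inequality on each coset of $N$, we get
$$\varphi_p(G,X)\le\varphi_p(N,X)\,\varphi_p(G/N,X).\tag{6.2}$$

A finitely generated abelian group has a finite chain of subgroups whose quotients are $\mathbb Z$ or cyclic of prime order. By (6.1) and (6.2), its constant is one for both $X$ and $X^*$. The same is then true for every discrete group, because a finitely supported function lives on a finitely generated subgroup. By (2.1) it is true for every compact group, and by (6.2) for every group with a compact open subgroup. Finally, the structure theorem says that every locally compact abelian group has the form $\mathbb R^d\times G_1$, where $G_1$ has a compact open subgroup.

Conversely, (1.1) means that $\varphi_p(\mathbb Z_2,X)=1$. It gives (2.2) with $r=p$ for $X$ and, by (2.1), for $X^*$. Taking (2.4) into account, we arrive at the main result.

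*Let $X$ be a nonzero complex Banach space.*

1. *One has $\varphi_p(\mathbb Z,X)=1$ for some $p>1$ if and only if the modulus of smoothness of $X$ is of power type.*
2. *One has $\varphi_p(\mathbb T,X)=1$ for some $p>1$ if and only if the modulus of convexity of $X$ is of power type.*
3. *The following conditions are equivalent:*
   - *(a) Clarkson's inequality (1.1) holds for some $p>1$;*
   - *(b) both moduli are of power type;*
   - *(c) there is $p_1>1$ such that $\varphi_p(G,X)\le1$ for all $1<p\le p_1$ and all locally compact abelian groups $G$.*

*Under the conditions of part 3, $p_1$ can be chosen so that, for $1<p\le p_1$, the constant equals one exactly when $G$ has a compact open subgroup.*

By Pisier's theorem [19], a superreflexive space has an equivalent norm with modulus of convexity of power type, and another with modulus of smoothness of power type. Asplund's averaging [2] combines them into a single norm with both properties, since it at worst squares the moduli of convexity of the space and of its dual. Uniformly convex spaces are superreflexive. Thus *a space has an equivalent norm satisfying (c) if and only if it is superreflexive.*

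Note that Bourgain's hypothesis would not suffice here, since there are nonreflexive $B$-convex spaces [13].

Let us also find the extremal functions. Assume (c), let $1<p<p_1$, and suppose that $\|\hat f\|_q=\|f\|_p=1$. As $X$ is reflexive, there is $g\in L^p(\hat G;X^*)$ of norm one with $\int\langle\hat f,g\rangle\,d\hat m=1$.

Define $\Phi_n$ by (3.1), with the integration restricted to the sets $\{1/n\le\mu\le n\}$ and $\{1/n\le\nu\le n\}$. By (c), these entire functions are bounded by one on the strip $0\le\operatorname{Re}\zeta\le1-1/p_1$, and they converge uniformly there. Their limit equals one at the interior point $1/q$, so it is identically one.

At $\zeta=0$ this means that $\langle u(x),v(\chi)\rangle=\chi(x)$ almost everywhere with respect to $\mu\times\nu$. Fix $\chi$ for which this holds for $\mu$-almost all $x$. By strict convexity, $\overline{\chi(x)}u(x)$ is then a constant vector. So $f$ is a fixed vector times a scalar extremal function. By the theorem of Hewitt and Hirschman [11], the scalar extremals for $1<p<2$ are the multiples of characters restricted to cosets of compact open subgroups.

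We conclude that *for $1<p<p_1$, the functions with $\|\hat f\|_q=\|f\|_p$ are exactly $f=y\,\chi\,\mathbf 1_{x_0+N}$, with $y\in X$, $\chi\in\hat G$ and $N$ a compact open subgroup, together with $f=0$.*

## 7 The Babenko–Beckner problem on the real line

As $p\to1$, one has $A_p=q^{-(1/2+o(1))/q}$. Statement (B) gives $\varphi_p(\mathbb R,X)\le q^{-\beta'/q}$ for every $\beta'<\beta$ and all large $q$. If $X$ is only assumed to be $s$-convex with $s<\infty$, the same bound follows from (2.1), with $r=1$. Together with (6.2), this gives the following result.

*Let $X$ be $r$-smooth and $s$-convex, where $1\le r\le2\le s\le\infty$ and $(r,s)\ne(1,\infty)$. Then, as $p\to1$,*
$$A_p^{\,d}\le\varphi_p(\mathbb R^d,X)\le A_p^{(\gamma-o(1))d},\qquad\gamma=\min\Big\{1,\ 2\Big(1-\frac1r+\frac1s\Big)\Big\},\tag{7.1}$$
*where the term $o(1)$ does not depend on $d$.*

In particular, $\log\varphi_p(\mathbb R,X)\sim\log A_p$ whenever $1/r-1/s\le1/2$. This covers all 2-smooth spaces and all 2-convex spaces.

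Let us show that the loss beyond this range does occur. Fix $s>4$ and $0<t\le1$. In $\ell^2$, with norm $|\cdot|$ and the bilinear pairing, consider the vectors
$$u(x)=\Big(\frac{(tx)^n}{\sqrt{n!}}\Big)_{n\ge0},\qquad v(\xi)=\Big(\frac{(it\xi)^n}{\sqrt{n!}}\Big)_{n\ge0},\qquad x,\xi\in[-1,1].$$
Their norms are at most $e^{t^2/2}$, and $\langle u(x),v(\xi)\rangle=e^{it^2x\xi}$.

Put $\theta=t^{s-2}$. Define three norms as follows, where the star denotes the dual norm:
$$N_0(y)=\max\Big\{e^{-t^2/2}|y|,\ \sup_{|\xi|\le1}|\langle y,v(\xi)\rangle|\Big\},$$
$$N_1^2=(1-\theta)N_0^2+\theta|\cdot|^2,\qquad(N_2^*)^2=(1-\theta)(N_1^*)^2+\theta|\cdot|^2.$$
These norms and their duals all lie between $e^{-t^2/2}|\cdot|$ and $e^{t^2/2}|\cdot|$. The ratios $N_1/N_0$ and $N_2^*/N_1^*$ are therefore $1+O(\theta t^2)$. Since $N_0(u(x))\le1$ and $N_0^*(v(\xi))\le1$, we have
$$N_2(u(x))\le1+Ct^s,\qquad N_2^*(v(\xi))\le1+Ct^s.\tag{7.2}$$

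The function $(N_2^*)^2-\theta|\cdot|^2$ is convex by construction. So is $N_2^2-\theta|\cdot|^2$. Indeed, by Legendre duality, a norm $N$ has $N^2-\theta|\cdot|^2$ convex if and only if $\theta^{-1}|\cdot|^2-(N^*)^2$ is convex. The latter property holds for $N_1$ and for $|\cdot|$, hence for $N_2$.

Let $N$ be either $N_2$ or $N_2^*$. For two vectors $y$, $z$, not both zero, put
$$R^2=\frac{N(y)^2+N(z)^2}2,\qquad E=R^2-N\Big(\frac{y+z}2\Big)^2,\qquad T=|y-z|\le4R.$$
The convexity just established and the parallelogram law give, respectively,
$$E\ge\theta T^2/4,\qquad E\ge T^2/4-7t^2R^2.$$
Use the first bound when $T\le8tR$, and the second when $T>8tR$. In both cases $E\ge c_sR^{2-s}T^s$. Therefore
$$N(y-z)^2\le C_s\,E^{2/s}(R^2)^{1-2/s},\tag{7.3}$$
with $C_s$ independent of $t$.

Inequality (7.3) implies (2.3), and by Hölder's inequality it passes to $\ell^2$-sums. Let $X_s$ be the $\ell^2$-sum of the spaces $(\ell^2,N_2)$ corresponding to $t=1,\frac12,\frac14,\dots$. Then $X_s$ and its dual are $s$-convex. So $X_s$ is $s$-convex and $r$-smooth with $r=s/(s-1)$.

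Given $q$, take the summand with $q^{-1/s}/2<t\le q^{-1/s}$, and let $f=u\,\mathbf 1_{[-1,1]}$. With the characters $e^{2\pi ix\xi}$ of $\mathbb R$, we have
$$\big\langle\hat f(\xi),\,v(2\pi\xi/t^2)\big\rangle=2\qquad\text{for }|\xi|\le t^2/(2\pi).$$
In view of (7.2),
$$\varphi_p(\mathbb R,X_s)\ge\frac{(2t^2/\pi)^{1/q}}{(1+Ct^s)^2}\ge\big(c\,q^{-2/s}\big)^{1/q}.$$
Comparing with (7.1), where now $\gamma=4/s$, we obtain
$$\varphi_p(\mathbb R,X_s)=A_p^{4/s+o(1)}.$$
For conjugate exponents with $2\le s\le4$ we have $\gamma=1$, and the two sides of (7.1) already agree. *The power $\gamma$ is thus optimal for every pair of conjugate exponents $r$, $s$.*

Two questions are not settled here. We have not determined the largest admissible $p_1$; ours depends on the constants in Bourgain's theorem. Nor have we decided whether every superreflexive space can be renormed so that its constant on $\mathbb R$ is exactly $A_p$ for some $p>1$.
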